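\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\bw}{\overline{\mathrm{w}}}
\newcommand{\bW}{\overline{W}}
\newcommand{\bxi}{\overline{\xi}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
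\newcommand{\bN}{\mathbf{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of It\^o's theorem\\ for Markov processes indexed by L\'evy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
Riera and Rosales-Ortiz showed that the excursions away from a point of a Markov process
indexed by a L\'evy forest satisfy an exit formula, and that they form a Poisson point
measure when indexed by a suitable local time. We give a short proof of both results under
the original hypotheses. The exit formula is obtained from one first moment identity and the
ordinary Markov property of the L\'evy snake. The Poisson property is then deduced directly
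from the exit formula. The argument needs no spinal decomposition, no dual exploration
process, no exit local time and no special Markov property.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of the excursion theory of Riera and
Rosales-Ortiz \cite{RR2}. That theory concerns a Markov process which runs up the branches of
a L\'evy tree, and whose copies move independently above each branching point. The theorem
says that the pieces into which the labelled tree is cut by the visits to a given point $x$
form a Poisson point measure.

The model is the classical theory of a continuous strong Markov process $(\xi_t)_{t\geq0}$
with a regular, instantaneous and recurrent point $x$. Let $\mathcal L$ be the local time at
$x$. It\^o \cite{Ito} proved that the excursions away from $x$, indexed by $\mathcal L$, form
a Poisson point measure with intensity $\dd t\otimes\cN$, where $\cN$ is the excursion
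measure. Maisonneuve's exit formula \cite{Mai} turns the mean of a sum over the starting
times of the excursions into the mean of an integral against $\dd\mathcal L$.

Now replace the time axis by a forest of L\'evy trees. The labelled forest is coded by the
L\'evy snake $S=(\rho,W,\Lambda)$, with law $\PP$. Here $\rho$ explores the forest from left
to right, and the paths $W_t$ and $\Lambda_t$ record $\xi$ and $\mathcal L$ along the
ancestral line of the point visited at time $t$. Each connected component of the set of
points with label different from $x$ is attached to a lowest point $u$, its \emph{debut}. Let
$\cD$ be the set of debuts. For $u\in\cD$, let $\mathfrak g(u)$ be the time of the first
visit to $u$, let $S^u$ be the part of $S$ coding the descendants of $u$, and let
$\mathtt T_uS$ be the path left when this part is cut out. The \emph{excursion} $\tr(S^u)$ is
obtained by stopping every branch of $S^u$ at its first return to $x$. The role of
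$\mathcal L$ passes to a continuous additive functional $A$ of the snake, constructed in
\cite{RR1}. Finally, $\bN_{x,r}$ describes a L\'evy tree whose labels begin with an excursion
of $\xi$ at local time $r$, and $\bN^*_x$ is the image of $\bN_{x,0}$ under $\tr$. These
objects are defined precisely in Sections \ref{s:prelim}--\ref{s:measures}.

We prove the two statements that \cite{RR2} presents as its main results, namely Theorem 7.3
with Corollary 7.4, and Theorem 7.5 there. We write $\hL_s$ for the last value of the path
$\Lambda_s$.

\begin{main}[Exit formula]\label{t:A}
For all non-negative measurable functions $F$ and $G$,
\[
\E\Big[\sum_{u\in\cD}F\big(\mathtt T_uS,\mathfrak g(u)\big)\,G(S^u)\Big]
=\E\Big[\int_0^\infty\dd A_s\,F(S,s)\,\bN_{x,\hL_s}(G)\Big].
\]
The same identity holds under the measure $\NN_{x,0}$ that describes a single tree.
\end{main}

\begin{main}[It\^o's theorem]\label{t:B}
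Under $\PP$, the measure $\mathcal E=\sum_{u\in\cD}\delta_{(A_{\mathfrak g(u)},\,\tr(S^u))}$
is a Poisson point measure with intensity $\one_{\R_+}(t)\,\dd t\otimes\bN^*_x$.
\end{main}

The proof has three steps. First, we compute the mean of a sum over the debuts of one tree,
by applying the classical theory along an ancestral line. Second, we note that the part of
the forest explored after a stopping time is a Poisson family of trees. The first moment
therefore gives the conditional mean of the sum over all future debuts. This identifies $A$
as the compensator of the debuts, and Theorem \ref{t:A} follows from the Markov property.
Third, we observe that \emph{cutting out the descendants of $u$ changes no excursion that
began before $\mathfrak g(u)$}, not even one whose exploration is unfinished at that time. So
the whole past of $\mathcal E$ may be placed in the function $F$ of Theorem \ref{t:A}. This
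gives a linear equation for the Laplace functional of $\mathcal E$, and Theorem \ref{t:B}
follows.

\medskip
\noindent\textit{Connection with the proof of Riera and Rosales-Ortiz.}
To our knowledge, the only earlier proof is the one in \cite{RR2}. There, the exit formula
comes from a comparison of three two-sided spinal decompositions, which rest on the dual of
the exploration process and on the time reversal of the L\'evy snake. The Poisson property
requires a further argument: a new snake is assembled from the subtrees met after an inverse
local time, by means of exit local times and the special Markov property of \cite{RR1}. The
description in \cite{RR1} of the support of $\dd A$ is also needed, to show that the values
$A_{\mathfrak g(u)}$ are distinct. None of these ingredients appears below, and no result of
\cite{RR2} is used. From \cite{RR1} we take the definition of the continuous L\'evy snake and
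the existence of the limit defining $A$, both of which the statements presuppose. Remark
\ref{r:A} shows that the latter also follows from our estimates.

The definitions, and the plan of proving an exit formula first, are those of \cite{RR2}. So
are two elementary devices: the symmetry \eqref{e:sym}, and the rewriting of a sum over debuts
as a time integral. The later sections of \cite{RR2}, on the boundary sizes and the genealogy
of the excursions, build on Theorems \ref{t:A} and \ref{t:B} and are not revisited here.

\medskip
\noindent\textit{Related works.}
The first excursion theory of this kind is that of Abraham and Le Gall \cite{ALG}, for
Brownian motion indexed by the Brownian tree. Bertoin, Riera and Rosales-Ortiz \cite{BRR}
recently proved an analogue of Theorem \ref{t:B} for a different class of objects, the
self-similar Markov trees. Our general tools are old ones. The identification of an
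increasing process through its potential, and the accompanying energy estimates, belong to
the general theory of processes \cite[Chapters VI and VII]{DM}. Compensators are also how exit
systems are built in \cite{Mai}. Our last step is a version of Watanabe's characterisation
\cite{Wat} of Poisson processes by their compensators.

\medskip
\noindent\textit{Organisation of the paper.}
Section \ref{s:prelim} states the hypotheses and the known results that we use. Sections
\ref{s:exc} and \ref{s:measures} define the excursions and the excursion measures. The three
steps of the proof are carried out in Section \ref{s:theory}.

\section{Preliminaries}\label{s:prelim}

Our hypotheses are those of \cite[Section 3]{RR2}. Test functions are always non-negative and
measurable.

\subsection{The spatial motion}

Let $\xi$ be a continuous strong Markov process in a Polish space $E$. We fix a regular,
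instantaneous and recurrent point $x$, at which $\xi$ spends zero Lebesgue time. Let
$\mathcal L$ be a local time at $x$ and $\cN$ the associated excursion measure. We write
$\Pi_{y,r}$ for the law of $\bxi=(\xi,\mathcal L)$ started from $(y,r)$. Under $\cN_{x,r}$,
the path $\bxi$ first performs an excursion distributed according to $\cN$, with second
coordinate equal to $r$, and then continues independently with law $\Pi_{x,r}$. \emph{We omit
the index $r$ when $r=0$}, here and for all later measures.

Let $\mathcal W$ be the space of continuous paths $\bw=(\w,\ell):[0,\zeta]\to E\times\R_+$
with finite lifetime $\zeta$ and non-decreasing $\ell$. Convergence in $\mathcal W$ means
convergence of the lifetimes and uniform convergence of the stopped paths. For a finite or
infinite path, put
\[
\theta_h\bw=\big(\w(h+\cdot),\,\ell(h+\cdot)-\ell(h)\big),\qquad
\tau(\w)=\inf\{h>0:\w(h)=x\},
\]
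with $\inf\emptyset=\infty$. Let $\cG(\w)$ be the set of starting times of excursions, that
is, of those $h<\zeta$ such that $\w(h)=x$ and $\w$ avoids $x$ on some interval
$(h,h+\delta)$.

We use the following classical facts \cite{Ito,Mai}. The measure $\cN_x$ has the Markov
property at positive times, with the transitions of $\bxi$. It is carried by $\{\tau>0\}$, and
$\cN_x(1-\e^{-\tau})<\infty$. If $U_y(\dd h)=\Pi_y(\dd\mathcal L_h)$ is the mean measure of
the local time, then
\begin{equation}\label{e:ito}
\Pi_y\Big(\sum_{h\in\cG(\xi)}f(h,\theta_h\bxi)\Big)
=\int_0^\infty U_y(\dd h)\,\cN_x\big(f(h,\cdot)\big).
\end{equation}
The measure $U_y$ has no atoms, and
$\int\e^{-\lambda h}U_y(\dd h)\leq\int\e^{-\lambda h}U_x(\dd h)\in(0,\infty)$ for $\lambda>0$.

\subsection{The L\'evy snake}

Let $X$ be a spectrally positive L\'evy process with Laplace exponent
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2
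+\int_{(0,\infty)}(\e^{-\lambda r}-1+\lambda r)\,\pi(\dd r),
\]
where $\alpha,\beta\geq0$, $\int(r\wedge r^2)\,\pi(\dd r)<\infty$ and
$\int_1^\infty\dd\lambda/\psi(\lambda)<\infty$. Let $\Upsilon$ be the supremum of those $r$
for which $\lambda^{-r}\psi(\lambda)\to\infty$ as $\lambda\to\infty$. We assume that there are
$c,p,p'>0$ with $p'(1-1/\Upsilon)>1$ such that
\[
\Pi_y\Big(\sup_{s\leq t}\operatorname{dist}\big(\bxi_s,(y,0)\big)^p\Big)\leq c\,t^{p'}
\qquad\text{for all }y\in E,\ t\geq0,
\]
and we fix $\gamma\in(1/p',1-1/\Upsilon)$.

Let $I$ be the running infimum of $X$. Then $-I$ is a local time at $0$ of $X-I$. We write $N$
for the corresponding excursion measure and $\sigma$ for the duration of an excursion. The
height process $H$ and the exploration process $\rho$ are defined in \cite[Chapter 1]{DLG},
both for $X$ and under $N$. By \cite[Section 1.2 and Theorem 1.4.4]{DLG}, $H$ is locally
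$\gamma$-H\"older, and $\rho$ is a process of finite measures which is right-continuous with
left limits (rcll) in total variation. The measure $\rho_t$ has mass $|\rho_t|=X_t-I_t$. It
vanishes when $H_t=0$ and has support $[0,H_t]$ otherwise. Mass is added and removed only at
the top: for $s<t$, the measures $\rho_s$ and $\rho_t$ agree on $[0,\min_{[s,t]}H)$. The tree
coded by $H$ is obtained by identifying $s<t$ when $H_s=H_t=\min_{[s,t]}H$. We denote the
projection onto it by $p_H$.

Let $\phi\geq0$ be a continuous function, let $s,t$ be two times in either order, and let $m$
be the minimum of $\phi$ between them. For $\bw$ with lifetime $\phi(s)$, let
$R^\phi_{s,t}(\bw,\cdot)$ be the law of the path with lifetime $\phi(t)$ that follows $\bw$ up
to time $m$ and then evolves according to $\Pi_{\bw(m)}$. The \emph{snake driven by $\phi$} is
the Markov process with transition kernels $R^\phi_{s,t}$, $s<t$. If $\phi$ is locally
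$\gamma$-H\"older, this process has a continuous version for every initial path
\cite[Proposition 2.2]{RR1}. That version has the \emph{snake property}: its values at times
$s$ and $t$ agree on $[0,m]$, for all $s,t$.

The L\'evy snake is the pair $S=(\rho,\bW)$ where, given $\rho$, the process $\bW=(W,\Lambda)$
is the snake driven by $H$. It is an element of the Skorokhod space $\mathbb D$ of such pairs.
We write $\PP$ for its law when $\bW_0=(x,0)$, and $\NN_y$ for its distribution when $\rho$ is
taken under $N$ and $\bW_0=(y,0)$. Let $(\cF_t)$ be the usual augmentation under $\PP$ of its
natural filtration.

For $h\geq0$, let $\cI_h$ be the set of connected components of $\{t:H_t>h\}$. An interval
$J=(g_J,d_J)\in\cI_h$ has \emph{level} $h_J=h$ and length $|J|$. Its \emph{subtrajectory} is
\[
S^J_t=(\rho^J_t,\bW^J_t)
=\big(\theta_h\rho_{(g_J+t)\wedge d_J},\ \theta_h\bW_{(g_J+t)\wedge d_J}\big),\qquad t\geq0,
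\]
where $\theta_h\mu$ is the restriction of $\mu$ to $(h,\infty)$, translated by $-h$. The
height process of $S^J$ is denoted by $H^J$. We need two basic properties from \cite{DLG}.

\medskip
\noindent\textbf{The mean of a generation.} For $h>0$,
\begin{equation}\label{e:gen}
N\Big(\sum_{J\in\cI_h}\Psi(\rho^J)\Big)=\e^{-\alpha h}N(\Psi),
\qquad\text{and}\qquad
N\Big(\int_0^\sigma f(H_t)\,\dd t\Big)=\int_0^\infty\e^{-\alpha a}f(a)\,\dd a .
\end{equation}
Indeed, the local time $L^h$ of $H$ at level $h$ is an occupation density and has mean
$\e^{-\alpha h}$. Given $L^h$, the subtrees above level $h$ are Poisson with intensity $L^hN$.
See \cite[Section 1.3, Theorem 1.4.1 and Proposition 4.2.3]{DLG}.

\medskip
\noindent\textbf{The Markov property} \cite[Theorem 4.1.2 and Lemma 4.2.4]{DLG}, see also
\cite[Section 2]{RR1}. The process $S$ is strong Markov. We write $\PP_{\mu,\bw}$ for its law
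started from $(\mu,\bw)$. Let $T$ be a finite stopping time under $\PP$, and let $\cI^T$ be
the set of components of $\{t>T:H_t>\min_{[T,t]}H\}$. Each of them belongs to some $\cI_h$,
and they cover Lebesgue-almost all of $[T,\infty)$. Conditionally on $\cF_T$:
\begin{itemize}
\item for the $K\in\cI^T$ that precede the first zero of $H$ in $[T,\infty)$, we have
$I_{g_K}=I_T$, and the pairs $(h_K,S^K)$ are Poisson with intensity
$\rho_T(\dd h)\,\NN_{W_T(h)}$;
\item for the later ones, we have $h_K=0$, and the pairs $(I_T-I_{g_K},S^K)$ are Poisson with
intensity $\one_{\R_+}(r)\,\dd r\otimes\NN_x$.
\end{itemize}
We only need the resulting first moment. To keep it finite we discount by a weight $\kappa$.
Put
\[
\kappa_t=\e^{I_t-H_t},\qquad m_T(\dd h)=\e^{I_T-h}\,(\rho_T+\delta_0)(\dd h).
\]
Since $W_T(0)=x$ and $\int_0^\infty\e^{-r}\dd r=1$, the two cases combine into
\begin{equation}\label{e:future}
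\E\Big[\sum_{K\in\cI^T}\kappa_{g_K}\,\Phi(S^K)\,\Big|\,\cF_T\Big]
=\int m_T(\dd h)\,\NN_{W_T(h)}(\Phi).
\end{equation}

\subsection{The additive functional}

Write $\hL_t=\Lambda_t(H_t)$, and for $\eps>0$ put
\begin{equation}\label{e:defA}
A^\eps_t=\int_0^ta^\eps_s\,\dd s,\qquad
a^\eps_s=\frac1\eps\Big(\hL_s-\Lambda_s\big((H_s-\eps)^+\big)\Big).
\end{equation}
Under $\PP$, the processes $A^\eps$ converge locally uniformly in probability as $\eps\to0$,
and $A$ is by definition their limit \cite[Section 4.2]{RR1}. In \cite{RR1,RR2} the quantity
$\eps a_s^\eps$ is written as $\int\dd z\,\one\{\tau_z<H_s<\tau_z+\eps\}$, where $\tau_z$ is
the hitting time of $z$ by $\Lambda_s$; this is the same thing.

Fix a sequence $\eps_k\to0$ along which the convergence is almost sure, and set
$A_t=\liminf_kA^{\eps_k}_t$ for every path. Then $A_t$ depends only on the path before time
$t$. This also defines $A$ under $\NN_x$. Under $\PP$, the increments of $A$ on an interval
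$K\in\cI_0$ are those of $A(S^K)$.

\section{Debut points and excursions}\label{s:exc}

The point $p_H(t)$ carries the label $W_t(H_t)$, and $W_t$ lists the labels of its ancestors.
A point $u$ is a \emph{debut} if it has label $x$ and has a strict descendant $u'$ such that
no point strictly between $u$ and $u'$ has label $x$. The first and last elements of
$p_H^{-1}(u)$ are denoted by $\mathfrak g(u)$ and $\mathfrak d(u)$. We shall work with time
intervals in place of debuts.

\begin{defi}
An interval $J\in\cI_h$ is an \emph{exit interval} if $h\in\cG(W_q)$ for some $q\in J$, or
equivalently, by the snake property, for all $q\in J$. The set of exit intervals of all levels
is denoted by $\cJ$.
\end{defi}

\begin{lem}\label{l:debut}
Under $\PP$ and $\NN_x$, outside a null set, $u\mapsto(\mathfrak g(u),\mathfrak d(u))$ is a
bijection from $\cD$ onto $\cJ$, and every $J\in\cJ$ satisfies $h_J>0$ and $S_{g_J}=S_{d_J}$.
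\end{lem}

\begin{proof}
Let $\mathcal H$ consist of $0$, the values of $H$ at its local minima, and the locations of
the atoms of all the measures $\rho_t$. This set depends only on $\rho$. It is countable,
since by right-continuity in total variation an atom of $\rho_t$ is an atom of $\rho_q$ for
some rational $q$. By \eqref{e:ito}, a fixed $h$ belongs to $\cG(\xi)$ with probability zero.
Conditioning on $\rho$, we see that $\cG(W_q)\cap\mathcal H=\emptyset$ for all rational $q$.
So no exit interval has its level in $\mathcal H$.

Let $(g,d)$ be an exit interval with level $h$. Then $h>0$, and $\bW_g=\bW_d$ by the snake
property. The measures $\rho_g$ and $\rho_d$ are carried by $[0,h)$, where they agree. As $g$
and $d$ are not local minima of $H$, they are the only two visits to $p_H(g)$. Finally, the
definitions say that the debuts are exactly the points $p_H(g_J)$, $J\in\cJ$.
\end{proof}

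For $J\in\cJ$, let $\mathtt T_JS$ be the path equal to $S_t$ for $t<g_J$ and to $S_{t+|J|}$
for $t\geq g_J$. By the lemma, it agrees with $S$ on $[0,g_J]$, and its label process is again
continuous and has the snake property. The \emph{truncation} $\tr$ of a subtrajectory is its
pair $(\rho,W)$, time-changed by the right-continuous inverse of
\[
C_t=\int_0^t\one\{H_s\leq\tau(W_s)\}\,\dd s .
\]
If $J$ corresponds to the debut $u$, the objects of the introduction are as follows. We have
$\mathtt T_uS=\mathtt T_JS$. The path $S^u$ is $S^J$ with the constant $\hL_{g_J}$ added to its
coordinate $\Lambda$. In particular $\tr(S^u)=\tr(S^J)$.

Under $\PP$, the exit intervals can be listed by stopping times. Take rationals $q,a>0$. If
$a<H_q$ and $W_q(a)\neq x$, let $D_{q,a}$ be the first time after $q$ at which $H$ hits the
level $\max\{h<a:W_q(h)=x\}$. Otherwise let $D_{q,a}=\infty$. Arrange these stopping times in
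a sequence $(D_k)$, and replace each of them by $\infty$ when it equals an earlier one. Then
\begin{equation}\label{e:list}
\text{the finite $D_k$ list the right endpoints $d_J$, $J\in\cJ$, without repetition.}
\end{equation}
Each endpoint of $J$ determines $h_J$, and hence $J$. The same listing shows that the sums
over $\cJ$ used below are measurable functions of the path.

\section{\texorpdfstring{The measures $\bN_{x,r}$ and $\bN_x^*$}{The excursion measures}}
\label{s:measures}

A snake with a given driving function can be grown from any time. Let $\phi$ be
$\gamma$-H\"older with $\{\phi>0\}=(0,\sigma)$, where $0<\sigma<\infty$. Let $q\in(0,\sigma)$
and let $\bw$ have lifetime $\phi(q)$. We write $Q^{\phi,q}_{\bw}$ for the law of the
continuous process $\bW$ such that $(\bW_{q+t})_{t\geq0}$ and $(\bW_{q-t})_{0\leq t\leq q}$ are
independent snakes started from $\bw$, driven by $\phi(q+\cdot)$ and $\phi(q-\cdot)$.

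\begin{lem}\label{l:grow}
Let $\nu$ be $\Pi_y$ or $\cN_x$, and let $\nu_a$ be its image under restriction of paths to
$[0,a]$. The measure
\[
Q^\phi_\nu=\int\nu_{\phi(q)}(\dd\bw)\,Q^{\phi,q}_{\bw}
\]
does not depend on $q\in(0,\sigma)$. Its marginal at times $0<t_1<\dots<t_n<\sigma$ is
\begin{equation}\label{e:fdd}
\nu_{\phi(t_1)}(\dd\bw_1)\,R^\phi_{t_1,t_2}(\bw_1,\dd\bw_2)\cdots
R^\phi_{t_{n-1},t_n}(\bw_{n-1},\dd\bw_n).
\end{equation}
\end{lem}

\begin{proof}
For $s,t\in(0,\sigma)$, the minimum $m$ of $\phi$ between $s$ and $t$ is positive, and
\begin{equation}\label{e:sym}
\nu_{\phi(s)}(\dd\bw)\,R^\phi_{s,t}(\bw,\dd\bw')
=\nu_{\phi(t)}(\dd\bw')\,R^\phi_{t,s}(\bw',\dd\bw).
\end{equation}
Indeed, by the Markov property of $\nu$ at time $m$, both sides describe two independent
continuations of one path taken under $\nu_m$. Now add $q$ to the times $t_1,\dots,t_n$, and
use \eqref{e:sym} repeatedly to move the factor $\nu$ from $q$ to the smallest time.
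Integrating out the added coordinate gives \eqref{e:fdd}. These marginals do not involve $q$.
They determine the measure, because $\nu_a$ is $\sigma$-finite for $a>0$ and $\bW$ is
continuous and constant after time $\sigma$.
\end{proof}

By \eqref{e:fdd} we have $\NN_y=N(\dd\rho)\,Q^H_{\Pi_y}(\dd\bW)$. We define
\[
\bN_x=N(\dd\rho)\,Q^H_{\cN_x}(\dd\bW),\qquad\bN_x^*=\bN_x\circ\tr^{-1},
\]
and we obtain $\bN_{x,r}$ from $\bN_x$ by adding $r$ to $\Lambda$. These are the measures of
\cite[Section 5]{RR2}, where they are specified through the marginals \eqref{e:fdd}.

\begin{lem}\label{l:finite}
The measures $\bN_x^*$ and $\bN_x$ are $\sigma$-finite.
\end{lem}

\begin{proof}
It suffices to show that $\chi=\int_0^\sigma\e^{-H_t}\dd t$ is integrable and a.e.\ positive
under $\bN^*_x$. We have $\chi\circ\tr=\int_0^\sigma\e^{-H_t}\dd C_t$, so \eqref{e:gen} gives
\[
\bN_x^*(\chi)=\int_0^\infty\e^{-(1+\alpha)h}\,\cN_x(\tau\geq h)\,\dd h
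\leq\cN_x(1-\e^{-\tau})<\infty .
\]
For positivity, work under $\bN_x$ and let $q=\sigma/2$. Choose a level
$a\in(0,H_q\wedge\tau(W_q))$, and let $s$ be its hitting time by $H$ after $q$. Then $W_s$
avoids $x$ on $(0,a]$. For $t$ near $s$, the path $W_t$ equals $W_s$ on $[0,a/2]$ and then
stays close to the compact set $W_s([a/2,a])$. Hence $\tau(W_t)=\infty$ for such $t$, and
$C_\sigma>0$.
\end{proof}

\section{The excursion theory}\label{s:theory}

\subsection{A first moment formula}

Put $v(y)=\int_0^\infty\e^{-(1+\alpha)h}\,U_y(\dd h)$, so that $v(y)\leq v(x)\in(0,\infty)$.

\begin{prop}\label{p:moment}
For every $y\in E$ and every test function $G$,
\[
\NN_y\Big(\sum_{J\in\cJ}\e^{-h_J}\,G(S^J)\Big)=v(y)\,\bN_x(G).
\]
\end{prop}

\begin{proof}
Let $\Psi(\rho)=Q^H_{\cN_x}(G(\rho,\cdot))$, so that $N(\Psi)=\bN_x(G)$. Fix $\rho$ and
$q\in(0,\sigma)$, and grow the snake from time $q$ as in Lemma \ref{l:grow}. For $h<H_q$, let
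$J(h)$ be the interval of $\cI_h$ that contains $q$.

Under $Q^{H,q}_{\bw}$, the interval $J=J(h)$ is an exit interval exactly when $h\in\cG(\w)$.
Moreover $\bW^J$ has law $Q^{H^J,\,q-g_J}_{\theta_h\bw}$. This is because $H\geq h$ on $J$, so
the kernels $R^H_{s,t}$ with $s,t\in J$ commute with $\theta_h$. By Lemma \ref{l:grow} again,
integrating this law over an initial path taken under $\cN_x$ gives $Q^{H^J}_{\cN_x}$.
Therefore \eqref{e:ito}, applied to the path $\bW_q$, yields
\[
Q^H_{\Pi_y}\Big(\sum_{J\in\cJ,\ J\ni q}\frac{\e^{-h_J}}{|J|}\,G(S^J)\Big)
=\int_{[0,H_q)}U_y(\dd h)\,\frac{\e^{-h}}{|J(h)|}\,\Psi\big(\rho^{J(h)}\big).
\]
Integration over $q\in(0,\sigma)$ cancels the lengths on both sides:
\[
Q^H_{\Pi_y}\Big(\sum_{J\in\cJ}\e^{-h_J}G(S^J)\Big)
=\int_0^\infty U_y(\dd h)\,\e^{-h}\sum_{J\in\cI_h}\Psi(\rho^J).
\]
It remains to integrate with respect to $N(\dd\rho)$ and to use \eqref{e:gen}.
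\end{proof}

\subsection{\texorpdfstring{The local time at $x$ as a compensator}{The local time at x as a compensator}}

We now work under $\PP$. Recall that the optional $\sigma$-field $\mathcal O$ is generated by
the stochastic intervals $[0,T)$, where $T$ is a stopping time, and that adapted rcll
processes are $\mathcal O$-measurable \cite[Chapter IV]{DM}.

\begin{prop}\label{p:comp}
Let $Z_s(\omega)$, for $s\geq0$ and $\omega\in\mathbb D$, be a non-negative
$\mathcal O\otimes\mathcal B(\mathbb D)$-measurable process. Then
\[
\E\Big[\sum_{J\in\cJ}Z_{g_J}(S^J)\Big]
=\E\Big[\int_0^\infty\dd A_s\int\bN_x(\dd\omega)\,Z_s(\omega)\Big].
\]
\end{prop}

\begin{proof}
For a finite stopping time $T$, set
\[
V_T=\int m_T(\dd h)\,v\big(W_T(h)\big)\ \leq\ (1+|\rho_T|)\,v(x).
\]
We show that $V$ is the discounted potential both of the debuts and of $A$.

\smallskip
\noindent\emph{The debuts.} Fix $G$ with $\bN_x(G)<\infty$. An exit interval with $g_J\geq T$
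lies in some $K\in\cI^T$, since $H_t>H_{g_J}\geq\min_{[T,t]}H$ for $t\in J$. The exit intervals
of $S$ contained in $K$ are the translates of those of $S^K$, with the same subtrajectories.
Also $\kappa_{g_K+s}=\kappa_{g_K}\e^{-H^K_s}$ for $s\leq|K|$. So \eqref{e:future} and
Proposition \ref{p:moment} give
\begin{equation}\label{e:potD}
\E\Big[\sum_{J\in\cJ,\ g_J\geq T}\kappa_{g_J}G(S^J)\Big]=\bN_x(G)\,\E[V_T].
\end{equation}

\smallskip
\noindent\emph{The approximations of $A$.} Let $\osc_\eps(\Lambda_T)\leq\hL_T$ be the largest
increment of $\Lambda_T$ over an interval of length at most $\eps$. If
$t=g_K+s\in K\in\cI^T$, then $\Lambda_t=\Lambda_T$ on $[0,h_K]$. Hence, by \eqref{e:defA},
\[
0\leq a^\eps_t(S)-a^\eps_s(S^K)\leq\eps^{-1}\,\one\{H^K_s<\eps\}\,\osc_\eps(\Lambda_T).
\]
By \eqref{e:gen} we have $\NN_y\big(\int_0^\sigma\one\{H_s<\eps\}\,\dd s\big)\leq\eps$ and
\[
\NN_y\Big(\int_0^\sigma\e^{-H_s}a^\eps_s\,\dd s\Big)
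=\frac1\eps\int_0^\infty\e^{-(1+\alpha)h}\,U_y\big([h-\eps,h]\big)\,\dd h=c_\eps\,v(y),
\]
where $c_\eps=\eps^{-1}\int_0^\eps\e^{-(1+\alpha)h}\dd h$ increases to $1$ as
$\eps\downarrow0$. By \eqref{e:future}, the variable
$V^\eps_T=\E[\int_T^\infty\kappa\,\dd A^\eps\mid\cF_T]$ therefore satisfies
\begin{equation}\label{e:potA}
0\leq V^\eps_T-c_\eps V_T\leq(1+|\rho_T|)\,\osc_\eps(\Lambda_T).
\end{equation}

\smallskip
\noindent\emph{The limit.} Let $T_n=n\wedge\inf\{t:|\rho_t|+\hL_t>n\}$, so that
$T_n\uparrow\infty$. By \eqref{e:potA}, on $\{t<T_n\}$ we have
$V^\eps_t\leq b_n:=(1+n)(v(x)+n)$. Expanding the square and conditioning on $\cF_t$,
\begin{equation}\label{e:energy}
\E\Big[\Big(\int_0^{T_n}\kappa\,\dd A^\eps\Big)^2\Big]
\leq2\int_0^\infty\E\big[\one\{t<T_n\}\,\kappa_t\,a^\eps_t\,V^\eps_t\big]\,\dd t
\leq2b_nV^\eps_0\leq2b_n^2 .
\end{equation}
Let $T\leq T_n$ be a stopping time. As $\kappa$ is continuous,
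$\int_0^T\kappa\,\dd A^{\eps_k}\to\int_0^T\kappa\,\dd A$ almost surely, and then in $L^1$ by
\eqref{e:energy}. The right side of \eqref{e:potA} tends to $0$ and is at most
$n(1+2\sup_{[0,n]}|X|)$, which is integrable. Thus
\[
\E\Big[\int_0^T\kappa\,\dd A\Big]=\lim_k\big(V^{\eps_k}_0-\E[V^{\eps_k}_T]\big)=V_0-\E[V_T].
\]
Comparing with \eqref{e:potD} at the times $0$ and $T$, we find that
\begin{equation}\label{e:rect}
\E\Big[\sum_{J\in\cJ,\ g_J<T_n}z_{g_J}\,\kappa_{g_J}\,G(S^J)\Big]
=\bN_x(G)\,\E\Big[\int_0^{T_n}z_s\,\kappa_s\,\dd A_s\Big]<\infty
\end{equation}
whenever $z=\one_{[0,T')}$ for a stopping time $T'\leq\infty$ (take $T=T'\wedge T_n$). These
intervals form a $\pi$-system, so \eqref{e:rect} holds for every bounded optional $z\geq0$. By
monotone convergence we may let $n\to\infty$ and replace $z$ by $z/\kappa$. This proves the
proposition for $Z_s(\omega)=z_sG(\omega)$. The general case follows from the uniqueness of
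the product of two $\sigma$-finite measures.
\end{proof}

\begin{rem}\label{r:A}
The estimates \eqref{e:potA} and \eqref{e:energy} do not use the convergence of $A^\eps$, and
in fact they imply it. Put $B_t=\int_0^{t\wedge T_n}\kappa\,\dd(A^\eps-A^{\eps'})$ and
$\Delta_t=\E[B_\infty\mid\cF_t]-B_t$. By \eqref{e:potA} we have
$|\Delta_t|\leq b_n\wedge2\E[\Xi\mid\cF_t]$, where
\[
\Xi=\sup_{s\leq T_n}\,(1+|\rho_s|)\,
\big(v(x)\,|c_\eps-c_{\eps'}|+\osc_{\eps\vee\eps'}(\Lambda_s)\big).
\]
The paths $\Lambda_s$, $s\leq n$, are equicontinuous by compactness, so $\Xi\to0$ in $L^1$ as
$\eps,\eps'\to0$. By Doob's maximal inequality $\sup|\Delta|\to0$ in probability, hence in
$L^2$. Then $\E[B_\infty^2]=2\E[\int\Delta\,\dd B]\to0$ by \eqref{e:energy}, and Doob's $L^2$
inequality gives $\sup|B|\to0$ in $L^2$. Since $\kappa$ is continuous and positive, $A^\eps$
converges locally uniformly in probability.
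\end{rem}

\subsection{The exit formula}

Proposition \ref{p:comp} describes the path up to the end of an exit interval. The Markov
property supplies the rest.

\begin{theo}\label{t:exit}
For every test function $F$ on $\mathbb D\times\R_+\times\mathbb D$,
\begin{equation}\label{e:exit}
\E\Big[\sum_{J\in\cJ}F(\mathtt T_JS,g_J,S^J)\Big]
=\E\Big[\int_0^\infty\dd A_s\int\bN_x(\dd\omega)\,F(S,s,\omega)\Big].
\end{equation}
The same holds with $\NN_x$ in place of $\PP$.
\end{theo}

Theorem \ref{t:A} is the case of the function $F(S,s)\,G(\omega+\hL_s)$, where the constant
$\hL_s$ is added to the coordinate $\Lambda$ of $\omega$.

\begin{proof}
Let $[S,S']_s$ be the path equal to $S_t$ for $t<s$ and to $S'_{t-s}$ for $t\geq s$. Put
\[
Z_s(\omega)=\int\PP_{S_s}(\dd S')\,F\big([S,S']_s,s,\omega\big).
\]
This is a measurable function of $(s,S_{\cdot\wedge s},\omega)$, so Proposition \ref{p:comp}
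applies to it. We identify the two sides.

Recall the stopping times of \eqref{e:list}. On $\{D_k<\infty\}$, let $J$ be the exit interval
that ends at $D_k$. Then $g_J$, $S^J$ and the path before $g_J$ are $\cF_{D_k}$-measurable.
Moreover $\mathtt T_JS=[S,S_{D_k+\cdot}]_{g_J}$, and $S_{D_k}=S_{g_J}$ by Lemma \ref{l:debut}.
By the strong Markov property, the conditional mean of $F(\mathtt T_JS,g_J,S^J)$ given
$\cF_{D_k}$ is $Z_{g_J}(S^J)$. Summing over $k$ identifies the left sides.

Next let $A^{-1}_r=\inf\{s:A_s>r\}$. On $\{A^{-1}_r<\infty\}$, the conditional mean of
$F(S,A^{-1}_r,\omega)$ given $\cF_{A^{-1}_r}$ is $Z_{A^{-1}_r}(\omega)$, again by the strong
Markov property. Integrating against $\dd r\,\bN_x(\dd\omega)$ identifies the right sides.

For the version under $\NN_x$, apply \eqref{e:exit} to the function that equals
$\e^{I_s}F(S^K,s-g_K,\omega)$ if $s\in K\in\cI_0$, and $0$ if $H_s=0$. Here $I_s$ is a function
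of the path before time $s$, so cutting at $s$ does not affect it. Since exit intervals have
positive level, each side becomes a sum over the trees $K\in\cI_0$ with weights
$\kappa_{g_K}$. Now use \eqref{e:future} with $T=0$, for which $m_T=\delta_0$.
\end{proof}

\subsection{The excursion process}

The passage from the exit formula to the Poisson property rests on a pathwise observation.

\begin{lem}\label{l:past}
Almost surely, for every $J\in\cJ$, the family of triples
\[
\big(g_K,\,A_{g_K},\,\tr(S^K)\big),\qquad K\in\cJ,\quad g_K<g_J,
\]
is the same for $\mathtt T_JS$ as for $S$.
\end{lem}

\begin{proof}
The two paths agree on $[0,g_J]$, and so do their functionals $A$. Whether a time $s$ starts an
exit interval can be read from any right neighbourhood of $s$. So only the truncations remain
to be compared. Let $K\in\cJ$ with $g_K<g_J$. If $d_K\leq g_J$, the subtrajectory $S^K$ is
unchanged. Otherwise $g_J\in K$, so $h_K<h_J$ and $[g_J,d_J]\subset K$. The new subtrajectory
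is then $S^K$ with the times coming from $J$ deleted. But for $t\in J$, the path $W_t$ visits
$x$ at the height $h_J\in(h_K,H_t)$. The truncation of $S^K$ thus deletes these times anyway.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
We first note that $A_\infty=\infty$ almost surely. By the strong Markov property, the
increments of $A$ between the hitting times of $0,-1,-2,\dots$ by $I$ are i.i.d. They are not
almost surely zero, by Proposition \ref{p:comp} and \eqref{e:potD}, since $V_0=v(x)>0$.

Let $f(r,\omega)$ be a test function that vanishes unless $\omega$ belongs to a fixed set
$\mathcal U$ with $\bN_x^*(\mathcal U)<\infty$. Write $f_J=f(A_{g_J},\tr(S^J))$, and put
\[
Y_s=\exp\Big(-\sum_{J\in\cJ:\ g_J<s}f_J\Big),\qquad
M_t=\exp\Big(-\sum_{J\in\cJ:\ A_{g_J}\leq t}f_J\Big),\qquad
\lambda(r)=\bN_x^*\big(1-\e^{-f(r,\cdot)}\big).
\]
By \eqref{e:exit}, the number of $J$ with $A_{g_J}\leq t$ and $\tr(S^J)\in\mathcal U$ has mean
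$t\,\bN^*_x(\mathcal U)$, so it is finite. List these intervals in the order of their left
endpoints, which are distinct. Telescoping gives
\[
1-M_t=\sum_{J\in\cJ}\one\{A_{g_J}\leq t\}\,Y_{g_J}\,\big(1-\e^{-f_J}\big).
\]
By Lemma \ref{l:past}, $Y_{g_J}$ takes the same value for $\mathtt T_JS$ as for $S$. So does
$A_{g_J}$. We may therefore apply \eqref{e:exit} to this sum, and we get
\[
1-\E[M_t]=\E\Big[\int_0^\infty\dd A_s\,\one\{A_s\leq t\}\,Y_s\,\lambda(A_s)\Big]
=\E\Big[\int_0^tY_{A^{-1}_r}\,\lambda(r)\,\dd r\Big].
\]
The second equality holds because $A$ is continuous and $A_\infty=\infty$. Now
$Y_{A^{-1}_r}=M_r$ unless $r$ is one of the countably many values $A_{g_J}$. Hence
\[
\E[M_t]=1-\int_0^t\E[M_r]\,\lambda(r)\,\dd r ,
\]
and, as $\lambda$ is bounded, $\E[M_t]=\exp(-\int_0^t\lambda(r)\,\dd r)$. Let $t\to\infty$, and
let $\mathcal U$ increase to the whole space, as Lemma \ref{l:finite} allows. By monotone
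convergence,
\[
\E\big[\e^{-\langle\mathcal E,f\rangle}\big]
=\exp\Big(-\int_0^\infty\dd r\ \bN_x^*\big(1-\e^{-f(r,\cdot)}\big)\Big)
\]
for every test function $f$. This is the Laplace functional of a Poisson point measure with
intensity $\one_{\R_+}(t)\,\dd t\otimes\bN_x^*$.
\end{proof}

\bigskip
\noindent\textbf{Notation index}
\begin{itemize}\itemsep0pt
\item $\Pi_y$, $\cN_x$, $U_y$: law of $(\xi,\mathcal L)$, its version starting with an
excursion, mean local time (Section \ref{s:prelim})
\item $\PP$, $\NN_y$: the L\'evy snake $S$ on a forest and on one tree (Section \ref{s:prelim})
\item $\cI_h$, $\cI^T$: intervals above level $h$, and above the running minimum after $T$
(Section \ref{s:prelim})
\item $g_J$, $d_J$, $h_J$, $S^J$: endpoints, level and subtrajectory of $J$
(Section \ref{s:prelim})
\item $\kappa$, $m_T$: discount factor, discounted intensity of the trees met after $T$
(Section \ref{s:prelim})
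\item $\cD$, $\cJ$, $\mathtt T_J$, $\tr$: debuts, exit intervals, cutting, truncation
(Section \ref{s:exc})
\item $Q^{\phi,q}_{\bw}$, $Q^\phi_\nu$: snakes driven by $\phi$ and grown from an interior time
(Section \ref{s:measures})
\item $v$, $V_T$: discounted potentials of $\mathcal L$ and of $A$ (Section \ref{s:theory})
\end{itemize}

\begin{thebibliography}{9}

\bibitem{ALG}
{\sc C.~Abraham and J.-F. Le~Gall}, {\em Excursion theory for Brownian motion indexed by the
Brownian tree}, J. Eur. Math. Soc., 20 (2018), pp.~2951--3016.

\bibitem{BRR}
{\sc J.~Bertoin, A.~Riera, and A.~Rosales-Ortiz}, {\em Local times and excursions for
self-similar Markov trees}, arXiv:2601.10610 (2026).

\bibitem{DM}
{\sc C.~Dellacherie and P.-A. Meyer}, {\em Probabilities and Potential} and {\em Probabilities
and Potential B}, North-Holland, 1978 and 1982.

\bibitem{DLG}
{\sc T.~Duquesne and J.-F. Le~Gall}, {\em Random trees, L\'evy processes and spatial branching
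processes}, Ast\'erisque, 281 (2002).

\bibitem{Ito}
{\sc K.~It\^o}, {\em Poisson point processes attached to Markov processes}, in Proc. Sixth
Berkeley Symp. Math. Statist. Probab., vol.~III, 1972, pp.~225--239.

\bibitem{Mai}
{\sc B.~Maisonneuve}, {\em Exit systems}, Ann. Probab., 3 (1975), pp.~399--411.

\bibitem{RR1}
{\sc A.~Riera and A.~Rosales-Ortiz}, {\em The structure of the local time of Markov processes
indexed by L\'evy trees}, Probab. Theory Related Fields, 189 (2024), pp.~1--99.

\bibitem{RR2}
{\sc A.~Riera and A.~Rosales-Ortiz}, {\em Excursion theory for Markov processes indexed by
L\'evy trees}, arXiv:2411.12717 (2024).

\bibitem{Wat}
{\sc S.~Watanabe}, {\em On discontinuous additive functionals and L\'evy measures of a Markov
process}, Japan. J. Math., 34 (1964), pp.~53--70.

\end{thebibliography}

\end{document}
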